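# Yukawa and Gauge Coupling Thresholds at Two Loops: Application to the Minimal Supersymmetric SU(5) GUT

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive the complete two loop GUT scale matching conditions for the third generation Yukawa couplings and the three gauge couplings of minimal supersymmetric SU(5). The results are in the $\overline{\rm DR}$ scheme and hold for arbitrary superheavy masses. The Yukawa thresholds follow from the two loop Kähler potential on the flat directions of the MSSM. The gauge thresholds follow from holomorphy and the known three loop $\beta$ function. We give closed forms for the correction to $y_b=y_\tau$ and for the relation that determines the colored Higgs mass. We test them against scale independence, successive decoupling, $N=2$ nonrenormalization and a component calculation. They supply the GUT scale input needed for a consistent three loop analysis of gauge and Yukawa unification.

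## 1. Introduction

A unification analysis with $n$ loop running needs $(n-1)$ loop matching. Wright [1] computed the one loop Yukawa thresholds of minimal SUSY-SU(5), as appropriate to two loop running. The renormalization group (RG) functions have since been extended to three loops [2,3], and two loop corrections at the superpartner scale are available [4].

Matching at the GUT scale has remained at one loop. Martens, Mihaila, Salomon and Steinhauser [5] identified the two loop GUT thresholds as the most important ingredient missing from their three loop analysis. Martens [6] then computed them for the gauge couplings of the nonsupersymmetric Georgi-Glashow model, under assumptions that exclude supersymmetric theories. A 2026 study still reports that only the one loop thresholds are known in minimal SUSY-SU(5) [7]. The later calculations of GUT scale Yukawa and wavefunction thresholds that we know of are also at one loop [8].

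Here we obtain the two loop thresholds for $y_t$, $y_b$, $y_\tau$, $g_1$, $g_2$ and $g_3$. For example, at $\mu=M_V=M_{H_3}=M_\Sigma$ our result for the bottom-tau ratio reduces to

$$
\begin{aligned}
\ln\frac{y_b}{y_\tau}={}&\kappa\left(-2g^2+\tfrac12\bar y_t^2\right)+\kappa^2\big(16.98\,g^4+8.20\,g^2\bar y_t^2-13.64\,g^2\bar y_b^2\\
&-12.90\,\bar y_t^4-0.50\,\bar y_t^2\bar y_b^2-2.29\,\bar y_b^4\big),
\end{aligned}\tag{1.1}
$$

where $\kappa=1/16\pi^2$ and $g,\bar y_t,\bar y_b$ are SU(5) couplings. The first term is that of Ref. [1].

We use two existing tools. One is the two loop effective Kähler potential of Groot Nibbelink and Nyawelo [9], which Hisano et al. [10] applied to anomalous dimensions. The other is the exact matching of holomorphic gauge couplings [11]. It was applied to SU(5) in Ref. [12] and to higher order messenger thresholds in Ref. [13]. Our contribution is to extract from these the finite two loop $\overline{\rm DR}$ thresholds of the unified theory.

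Section 2 gives the general method. Sections 3 and 4 treat the Yukawa and gauge couplings. Section 5 contains the checks and Section 6 the size of the effects. Group theory and loop functions are collected in two appendices.

As in the GUT scale calculation of Ref. [1], we take the renormalizable model and neglect supersymmetry breaking. We keep only third generation Yukawa couplings. We do not revisit the superpartner thresholds or fit low energy data.

## 2. Two Loop Yukawa Thresholds: The General Case

The superpotential is not renormalized. If integrating out the heavy fields leaves a kinetic term $Z_\phi\,\phi^\dagger\phi$ for each light superfield, then

$$
y_{ijk}=\frac{\bar y_{ijk}}{\sqrt{Z_iZ_jZ_k}},\qquad Z_\phi=1+\kappa z_\phi+\kappa^2Z^{(2)}_\phi .\tag{2.1}
$$

We find $Z_\phi$ by equating the effective Kähler potentials of the two theories on F- and D-flat backgrounds.

Consider a renormalizable theory with background $\varphi$, mass matrix $m_{ij}=W_{ij}(\varphi)$ and couplings $Y_{ijk}=W_{ijk}$. In the supersymmetric Feynman-'t Hooft gauge the squared mass matrices of the chiral and vector superfields are

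$$
X=m^\dagger m+2g^2\sum_A(T^A\varphi)(T^A\varphi)^\dagger,\qquad X^V_{AB}=g^2\varphi^\dagger\{T^A,T^B\}\varphi .\tag{2.2}
$$

Call their eigenvalues $x_i$ and $x_A$. In the mass eigenbasis, $K=\varphi^\dagger\varphi+\kappa K_1+\kappa^2K_2$ with [9,10]

$$
K_1=-\tfrac12{\rm Tr}\,m^\dagger m\Big(\ln\frac{m^\dagger m}{\mu^2}-2\Big)+{\rm Tr}\,X^V\Big(\ln\frac{X^V}{\mu^2}-2\Big),
$$

$$
K_2=\tfrac16\sum|Y_{ijk}|^2I(x_i,x_j,x_k)-g^2\sum|T^A_{ij}|^2I(x_i,x_j,x_A)+g^2\sum f_{ABC}^2I(x_A,x_B,x_C).\tag{2.3}
$$

Here $I$ is the renormalized sunset integral of Appendix B.

Equation (2.3) can be verified briefly. A two loop supergraph with no derivatives on the background needs eight spinor derivatives. In this gauge the nonvanishing graphs are sunsets with two Yukawa, two matter-vector, two three-vector or two ghost-vector vertices. Each has exactly eight, so no momenta remain in the numerators. The ghosts are degenerate with the vectors. This fixes the form of $K_2$.

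For the coefficients, let $\gamma=\frac12Y^\dagger Y-2g^2C(R)$ and $B=T(R)-3C(G)$ be the one loop RG coefficients, and let $F_x=\ln(x/\mu^2)-1$. Since $\partial I/\partial\ln\mu^2=\sum x(F_x-1)$,

$$
\frac{\partial K_2}{\partial\ln\mu^2}=\sum_i\gamma_{ii}x_i(F_{x_i}-1)-g^2B\sum_Ax_A(F_{x_A}-1).
$$

The running of the masses in $K_1$ cancels the terms containing $F$. The remainder, $-{\rm Tr}\,\gamma X+g^2B\,{\rm Tr}X^V$, equals $\varphi^\dagger\gamma^{(2)}\varphi$ with the known two loop anomalous dimension [2], as required.

Now write $\varphi=\varphi_0+\phi$, with $\varphi_0$ the GUT vacuum and $\phi$ a small light background. Abbreviate $[x,y]=I(z,x,y)$. For each chiral multiplet $r$ and each vector $A$ define, at $\phi=0$,

$$
\begin{aligned}
\Pi_r(z)&=\tfrac12\sum|Y_{rjk}|^2[x_j,x_k]-2g^2\sum|T^A_{rj}|^2[x_j,x_A],\\
\Pi_A(z)&=-g^2\sum|T^A_{ij}|^2[x_i,x_j]+3g^2\sum f_{ABC}^2[x_B,x_C].
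\end{aligned}\tag{2.4}
$$

These give the response of $K_2$ to a change in one line.

The background gives light fields squared masses $\delta=O(|\phi|^2)$. Graphs with three light lines form the two loop potential of the low energy theory and cancel in the matching. In the other graphs we use

$$
I(\delta,x,y)=I(0,x,y)+\delta\,S(x,y)-\delta F_\delta\,F_1(x,y)+O(\delta^2\ln\delta).\tag{2.5}
$$

For a light field, drop the $[0,0]$ term of $\Pi_r$. Define $\pi_r$ by the replacement $[x,y]\to S(x,y)$, and $z_r$ by $[x,y]\to-F_1(x,y)$. For a chiral field $z_r$ is the one loop factor in (2.1). For a vector it is the one loop shift of $\ln g^2$.

The logarithms in (2.5) therefore add up to $\sum z_r\,\delta_rF_{\delta_r}$. This is exactly the change in the low energy $K_1$ when the one loop thresholds are inserted in its masses. These terms also cancel in the matching, leaving $\sum\delta_r\pi_r$.

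Reducible graphs add nothing. Those joined by a light line belong to the low energy theory. Heavy vector tadpoles are $O(|\phi|^2)$ and enter squared, and chiral tadpoles carry derivatives of the background.

The background also shifts the heavy eigenvalues by $\delta x_r$. It rotates an eigenvector $e_r$ into $e_r+\theta_r$, where $\theta_r=O(\phi)$ lies in another multiplet $\psi$. Second order perturbation theory then gives

$$
Z^{(2)}_\phi|\phi|^2=\sum_{\rm light}\delta_r\pi_r+\sum_{\rm heavy}\delta x_r\,\Pi_r'(x_r)+\sum_r|\theta_r|^2\big[\Pi_\psi-\Pi_r\big]^{x_r}_{x_\psi}+R_g+R_Y ,\tag{2.6}
$$

where $[f]^x_y=f(x)-f(y)$ and the first two sums include the vectors.

The last two terms come from rotating two different lines. The first order change in a chiral propagator is

$$
\sum_r(\theta_re_r^\dagger+e_r\theta_r^\dagger)\Big(\frac1{k^2+x_r}-\frac1{k^2+x_\psi}\Big).
$$

In our application $X^V$ has no term linear in $\phi$, and no generator connects an $r$ to a $\psi$. Hence

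$$
\begin{aligned}
R_g&=-2g^2\sum T^A_{rr'}\,(\theta_{r'}^\dagger T^A\theta_r)\,{\cal D}_{rr'}(x_A),\\
R_Y&=\sum{\rm Re}\big[Y(r,r',k)^*Y(\theta_r,\theta_{r'},k)+Y(\theta_r,r',k)Y(r,\theta_{r'},k)^*\big]{\cal D}_{rr'}(x_k),\\
{\cal D}_{rr'}(z)&=I(x_r,x_{r'},z)-I(x_\psi,x_{r'},z)-I(x_r,x_{\psi'},z)+I(x_\psi,x_{\psi'},z).
\end{aligned}\tag{2.7}
$$

## 3. Yukawa Thresholds in Minimal SUSY-SU(5)

The superpotential is

$$
W=\sqrt2\,\bar y_b\Psi_a\chi^{ab}\bar H_b-\tfrac14\bar y_t\,\epsilon_{abcde}\chi^{ab}\chi^{cd}H^e+\bar H(M_2+\lambda_2\Sigma)H+\tfrac{\lambda_1}3{\rm Tr}\Sigma^3+\tfrac{M_1}2{\rm Tr}\Sigma^2 ,\tag{3.1}
$$

and $\Sigma$ has kinetic term ${\rm Tr}\,\Sigma^\dagger\Sigma$. The vacuum is $\langle\Sigma\rangle=\sigma\,{\rm diag}(2,2,2,-3,-3)$ with $\sigma=M_1/\lambda_1$. The doublets are massless for $M_2=3\lambda_2\sigma$. All parameters may be taken real. We write

$$
a=g^2,\quad t=\bar y_t^2,\quad b=\bar y_b^2,\quad \ell=\lambda_2^2,\quad n=\lambda_1^2,\quad u=25\sigma^2 .
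$$

The heavy squared masses are:

- $v=M_V^2=au$ for the vectors $V$ and their Goldstone superfields $G$;
- $h=M_{H_3}^2=\ell u$ for the colored triplets $H_3,\bar H_3$;
- $s=M_\Sigma^2=nu$ for the octet $\Sigma_8$ and weak triplet $\Sigma_3$;
- $s_0=s/25$ for the singlet $\Sigma_1$.

All are running $\overline{\rm DR}$ parameters of the SU(5) theory at the matching scale $\mu$. We set $\rho=h/v$ and $\zeta_2=\pi^2/6$. The one loop anomalous dimensions are

$$
\begin{gathered}
\gamma_{10}=3t+2b-\tfrac{36}5a,\qquad\gamma_{\bar5}=4b-\tfrac{24}5a,\qquad\gamma_\Sigma=\tfrac{21}5n+\ell-10a,\\
\gamma_H=3t+\tfrac{24}5(\ell-a),\qquad\gamma_{\bar H}=4b+\tfrac{24}5(\ell-a).
\end{gathered}
$$

Flat directions suffice for the matching. Take those labelled by $L_iH_u$, $H_uH_d$, $L_1L_2E_k$, $U_iD_1D_2$, $Q_1U_1L_1E_1$ and $Q_iL_1D_j$ with $(i,j)\neq(3,3)$. A diagonal Hermitian form that vanishes on all of them is a multiple of hypercharge, and a shift of $\ln Z$ by hypercharge cancels in (2.1). Along these directions the heavy fields move by $O(\phi^2/\sigma)$. At quadratic order this adds only a holomorphic term and its conjugate to $K$. We may therefore evaluate (2.6) one multiplet at a time.

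Table 1 lists the matter couplings. $C_\phi=\sum_iC_i(\phi)$ is the sum of the three GUT-normalized Standard Model Casimirs. The weight $c_{\phi\psi}$ is $\sum|T^A_{\phi\psi}|^2$ over broken generators. The weights $d_{\phi\psi}$ and $w_{\phi\psi}$ are $\sum|Y_{\phi\psi k}|^2$ over Higgs doublets and triplets $k$, respectively. A single subscript means a sum over $\psi$. The last two columns are derived in Appendix A.

| $\phi$ | $C_\phi$ | $c_{\phi\psi}$ | $d_{\phi\psi}$ | $w_{\phi\psi}$ | $N_\phi$ | $\nu_\phi$ |
|---|---|---|---|---|---|---|
| $Q$ | 21/10 | $U$: 1, $E$: 1/2 | $U$: $t$, $D$: $b$ | $Q$: $2t$, $L$: $b$ | $2t+b$ | 6 |
| $U$ | 8/5 | $Q$: 2 | $Q$: $2t$ | $E$: $t$, $D$: $2b$ | $4b$ | 4 |
| $E$ | 3/5 | $Q$: 3 | $L$: $2b$ | $U$: $3t$ | $6t$ | 6 |
| $D$ | 7/5 | $L$: 1 | $Q$: $2b$ | $U$: $2b$ | 0 | 2 |
| $L$ | 9/10 | $D$: 3/2 | $E$: $b$ | $Q$: $3b$ | $3b$ | 6 |

*Table 1. Group theory weights for the third generation.*

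Decomposing (3.1) and the generators under the Standard Model group gives

$$
\begin{aligned}
\Pi_\psi&=(d_\psi-2aC_\psi)[0,0]+w_\psi[0,h]-2ac_\psi[0,v]\qquad\text{(matter)},\\
\Pi_{H_u}&=(3t-\tfrac95a)[0,0]+3(\ell-a)[v,h]+\tfrac32\ell[0,s]+\tfrac3{10}\ell[0,s_0],\\
\Pi_{H_3}&=3t[0,0]+2(\ell-a)[0,v]-\tfrac{14}5a[0,h]+\tfrac83\ell[h,s]+\tfrac2{15}\ell[h,s_0],\\
\Pi_G&=\ell[0,h]-5a[0,v]+\tfrac{25}6(n-a)[v,s]+(\tfrac1{30}n-\tfrac56a)[v,s_0],\\
\Pi_{\Sigma_3}&=\ell[0,0]+(3n-6a)[v,v]+\tfrac65n[s,s_0]-4a[0,s],\\
\Pi_{\Sigma_1}&=\tfrac35\ell[0,0]+\tfrac25\ell[h,h]+(\tfrac15n-10a)[v,v]+\tfrac{59}{15}n[s,s]+\tfrac1{15}n[s_0,s_0],\\
\Pi_V&=a\big(15[0,v]-6[0,0]-[0,h]-\tfrac{25}6[v,s]-\tfrac56[v,s_0]\big),\\
\Pi_i&=-a\big(B_i[0,0]+T^H_i[h,h]+T^\Sigma_i[s,s]-2T_i^V[v,v]\big).
\end{aligned}\tag{3.2}
$$

For $H_d$ and $\bar H_3$, replace $3t$ by $4b$. The last line refers to the light vectors, with

$$
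B_i=(\tfrac{33}5,1,-3),\quad T^H_i=(\tfrac25,0,1),\quad T^\Sigma_i=(0,2,3),\quad T^V_i=(5,3,2).
$$

The coefficients in each chiral line sum to the SU(5) anomalous dimension. In each vector line they sum to $-aB_5=3a$.

The one loop factors are

$$
z_\psi=2ac_\psi F_v-w_\psi F_h,\qquad z_H=-3(\ell-a)F_1(v,h)-\tfrac32\ell F_s-\tfrac3{10}\ell F_{s_0}.\tag{3.3}
$$

They agree with Ref. [1] except in two places. The gauge coefficient for $U$ is 4 rather than 2, and the singlet argument is $M_\Sigma^2/25$ rather than $M_\Sigma^2/5$. Neither affects the one loop value of $y_b/y_\tau$.

**Matter fields.** The eigenvalues and rotations are given in Appendix A. Two combinations occur in (2.6) for every matter field. By (B.3), the first is

$$
\begin{aligned}
{\cal V}&\equiv\Pi_V'(v)+\Pi_G'(v)-\frac{[\Pi_G]^v_0}v\\
&=-\tfrac32aF_v^2-\gamma_\Sigma(F_v-1)+a\Big[11\zeta_2+p_1(\rho)+\tfrac{25}6p_2(\tfrac sv)+\tfrac56p_2(\tfrac{s_0}v)\Big].
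\end{aligned}\tag{3.4}
$$

The second involves the Dirac partner $r$ of the triplet that couples to $\phi$:

$$
\Pi_{H_3}'(h)+\Pi_{\bar H_3}'(h)-\frac{[\Pi_r]^h_0}h={\cal T}+\tfrac{14}5a\zeta_2-\alpha(\tfrac12F_h^2+\zeta_2)-\alpha'(F_h-1),
$$

$$
\begin{aligned}
{\cal T}={}&-(\ell-a)\Big[\tfrac{24}5(\tfrac12F_h^2+F_h-1)+4\,{\rm Li}_2(1-\tfrac1\rho)+\tfrac2\rho\,\omega(\rho)-2\zeta_2\Big]\\
&+\ell\Big[\tfrac83p_3(\tfrac sh)+\tfrac2{15}p_3(\tfrac{s_0}h)\Big].
\end{aligned}\tag{3.5}
$$

Here $(\alpha,\alpha')=(3t,4b)$ when $w_{\phi\psi}\propto t$, and $(4b,3t)$ when $w_{\phi\psi}\propto b$. Adding the terms $[\Pi_\psi]^x_0/x$ and Eqs. (A.1)-(A.3), we obtain

$$
\begin{aligned}
Z_\phi^{(2)}={}&2a\sum_iC_i(\phi)\pi_i+2aC_\phi\pi_\phi+\sum_\psi d_{\phi\psi}(\pi_\psi+\pi_H)+2aN_\phi\,\omega(\rho)-2\zeta_2\nu_\phi tb\\
&+2a\sum_\psi c_{\phi\psi}\Big\{{\cal V}+\gamma_\phi q_v+w_\psi\omega(\rho)-\zeta_2\big[d_\psi+w_\psi+2a(c_\psi+\tfrac52-C_\phi)\big]\Big\}\\
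&+\sum_\psi w_{\phi\psi}\Big\{{\cal T}-\alpha(\tfrac12F_h^2+\zeta_2)-\alpha'(F_h-1)+\gamma_\psi q_h\\
&\hspace{5em}-\tfrac{2a}\rho c_\psi\omega(\rho)+\zeta_2\big[w_\psi-d_\psi+2a(c_\psi+C_\phi)\big]\Big\}.
\end{aligned}\tag{3.6}
$$

The $\pi$'s are read from (3.2). For example,

$$
\pi_H=3(\ell-a)S(v,h)+\tfrac32\ell S(s,0)+\tfrac3{10}\ell S(s_0,0).
$$

**Higgs doublets.** Equations (2.6), (A.1), (A.4) and (A.5) give

$$
\begin{aligned}
Z^{(2)}_{H_u}={}&a\big(\tfrac3{10}\pi_1+\tfrac32\pi_2+\tfrac95\pi_H\big)+3t(\pi_Q+\pi_U)\\
&+3a\big[\Pi_V'(v)+\Pi_G'(v)\big]+3\ell\big[\Pi_{H_3}'(h)+\Pi_{\bar H_3}'(h)\big]+\tfrac3u\big[\Pi_{H_3}-\Pi_G\big]^v_h\\
&+\tfrac32\ell\Big\{2\Pi_{\Sigma_3}'(s)+\tfrac1s[\Pi_{H_d}-\Pi_{\Sigma_3}]^s_0\Big\}+\tfrac3{10}\ell\Big\{2\Pi_{\Sigma_1}'(s_0)+\tfrac1{s_0}[\Pi_{H_d}-\Pi_{\Sigma_1}]^{s_0}_0\Big\}\\
&-\tfrac{9a}u\big[I(v,v,0)-2I(v,h,0)+I(h,h,0)\big]-6\zeta_2a\ell\\
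&+\ell^2\big[\tfrac92\omega(\tfrac1{25})-\tfrac{33}{25}\zeta_2\big]+\tfrac\ell u\big[9\,\Xi(s)+3\,\Xi(s_0)\big],
\end{aligned}\tag{3.7}
$$

where $\Xi(x)=I(x,v,v)-I(x,h,v)-I(0,v,v)+I(0,h,v)$. For $H_d$, interchange $H_u\leftrightarrow H_d$ and $H_3\leftrightarrow\bar H_3$, and replace $3t(\pi_Q+\pi_U)$ by $3b(\pi_Q+\pi_D)+b(\pi_L+\pi_E)$.

The complete two loop matching conditions are then

$$
y_t=\frac{\bar y_t}{\sqrt{Z_QZ_UZ_{H_u}}},\qquad y_b=\frac{\bar y_b}{\sqrt{Z_QZ_DZ_{H_d}}},\qquad y_\tau=\frac{\bar y_b}{\sqrt{Z_LZ_EZ_{H_d}}}.\tag{3.8}
$$

**The bottom-tau ratio.** Let $\langle f\rangle=f_L+f_E-f_Q-f_D$. Then

$$
\ln\frac{y_b}{y_\tau}=\kappa\delta_1+\kappa^2\delta_2,\qquad\delta_1=2aF_v-\tfrac12tF_h,\qquad2\delta_2=\big\langle Z^{(2)}-\tfrac12z^2\big\rangle .\tag{3.9}
$$

With the notation $(c\circ w)_\phi=\sum_\psi c_{\phi\psi}w_\psi$, Table 1 gives

$$
\begin{gathered}
\langle c\rangle=2,\quad\langle w\rangle=-\langle d\rangle=t,\quad\langle C_i\rangle=(\tfrac23,0,-\tfrac83),\quad\langle N\rangle=4t+2b,\quad\langle\nu\rangle=4,\\
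\langle Cc\rangle=-\tfrac75,\quad\langle Cw\rangle=-\tfrac{12t+11b}5,\quad\langle c\gamma\rangle=\tfrac92t+5b-\tfrac{66}5a,\\
\langle c^2\rangle=8,\quad\langle cw\rangle=6t+b,\quad\langle w^2\rangle=5t^2-4tb+4b^2,\\
\langle c\circ c\rangle=1,\quad\langle c\circ d\rangle=t+4b,\quad\langle c\circ w\rangle=\tfrac72t+b,\quad\langle d\circ c\rangle=2b-2t,\quad\langle w\circ c\rangle=3t-b,\\
\langle d\circ w\rangle=-t^2-3tb+2b^2,\quad\langle w\circ(w-d)\rangle=-5t^2+11tb-6b^2,\\
\langle w\circ\gamma\rangle=3t^2+5tb-2b^2-\tfrac{12}5a(3t+b).
\end{gathered}
$$

Substituting in (3.6), we find

$$
\boxed{\begin{aligned}
2\delta_2={}&a^2\Big[-10F_v^2+\tfrac{16}5F_v+\tfrac{12}5F_h^2+\tfrac{48}5F_h+8F_s^2+32F_s+\tfrac{124}5+20\zeta_2\\
&\qquad+4p_1(\rho)+\tfrac{50}3p_2(\tfrac sv)+\tfrac{10}3p_2(\tfrac{s_0}v)\Big]-4a\big(\ell+\tfrac{21}5n\big)(F_v-1)\\
&+at\Big[-\tfrac52F_v^2+12F_vF_h+\tfrac65F_h^2+13F_v-12F_h-\tfrac95-\tfrac{43}5\zeta_2+\big(15-\tfrac6\rho\big)\omega(\rho)\Big]\\
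&+ab\Big[-7F_v^2+2F_vF_h-F_h^2+6F_v-\tfrac{34}5F_h-\tfrac{38}5-\tfrac{124}5\zeta_2+\big(6+\tfrac2\rho\big)\omega(\rho)\Big]\\
&-t^2\big(6F_h^2-2F_h+3+9\zeta_2\big)-tb\big(2F_h^2+2F_h+1\big)+b^2(2-4\zeta_2)+t\,({\cal T}-\pi_H).
\end{aligned}}\tag{3.10}
$$

## 4. Gauge Thresholds in Minimal SUSY-SU(5)

We use two published results.

**(a)** The holomorphic gauge coupling runs and matches at one loop only, with holomorphic masses and expectation values in the logarithms. It is related to a canonical coupling $g_N$, which obeys the NSVZ equation, by [11,12]

$$
\frac1{\kappa g_{\rm hol}^2}=\frac1{\kappa g_N^2}+2C(G)\ln g_N^2+2\sum_rT(r)\ln Z_r .
$$

**(b)** The three loop $\overline{\rm DR}$ $\beta$ function takes the NSVZ form after the redefinition [2,3]

$$
\frac1{\kappa g_N^2}=\frac1{\kappa g^2}+\kappa\Delta,\qquad\Delta=\sum_rT(r)\gamma_r-g^2B\,C(G).\tag{4.1}
$$

The coupling in (b) must be the one that appears in (a) when $\overline{\rm DR}$ factors $Z_r$ are used. Any other choice of $\Delta$ compatible with the NSVZ equation would differ by a linear combination $\sum k_j\xi_j$ of squared couplings that is constant under one loop running. In both SU(5) and the MSSM, $\xi_j^2$ occurs only in the $\beta$ function of $\xi_j$, and its coefficient there is nonzero. Hence every $k_j$ vanishes.

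The logarithm of the holomorphic scale of each gauge factor is therefore fixed, up to a numerical constant, by the RG invariant

$$
\Omega=\frac1{\kappa g^2}+B\ln\mu^2+2C(G)\ln g^2+2\sum_rT(r)\ln Z_r+\kappa\Delta+O(\kappa^2).
$$

Normalize $Z=1$ in the SU(5) theory at the scale $\mu$. Result (a) gives

$$
\Omega_i-\Omega_5=-T_i^H\ln h-T_i^\Sigma\ln s+2T_i^V\ln u .
$$

A possible numerical constant vanishes by the known one loop $\overline{\rm DR}$ matching [1,5]. Using $5-C(G_i)=T_i^V$ and expanding in $\kappa$,

$$
\frac1{\kappa g_i^2}=\frac1{\kappa g^2}-\eta_i+\kappa\,\eta_i^{(2)},\qquad\eta_i=T_i^H\ln\frac h{\mu^2}+T_i^\Sigma\ln\frac s{\mu^2}-2T_i^V\ln\frac v{\mu^2},
$$

$$
\eta_i^{(2)}=-2aC(G_i)\eta_i-2\sum_{\rm light}T_i(r)z_r+\Delta_5-\Delta_i .\tag{4.2}
$$

The hypercharge ambiguity in $z_r$ drops out by anomaly cancellation. From (4.1),

$$
\begin{gathered}
\Delta_5=-\tfrac{397}5a+6t+7b+\tfrac{49}5\ell+21n,\qquad\Delta_1=-\tfrac{387}{25}a+\tfrac{13}5t+\tfrac{16}5b,\\
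\Delta_2=-\tfrac{127}5a+3t+4b,\qquad\Delta_3=-\tfrac{63}5a+2t+2b .
\end{gathered}
$$

For each family $\sum T_ic=(\frac{21}5,3,3)$. For the third family $\sum T_iw=(\frac{14}5t+3b,\ 3t+3b,\ \frac52t+3b)$. The two doublets contribute $(\frac35,1,0)z_H$ to $\sum T_iz$. Thus

$$
\boxed{\begin{aligned}
\eta_1^{(2)}&=-a\big(\tfrac{252}5F_v+\tfrac{1598}{25}\big)+\big(\tfrac{28}5t+6b\big)F_h+\tfrac{17t+19b}5-\tfrac65z_H+\tfrac{49}5\ell+21n,\\
\eta_2^{(2)}&=-a(4\eta_2+36F_v+54)+(t+b)(6F_h+3)-2z_H+\tfrac{49}5\ell+21n,\\
\eta_3^{(2)}&=-a\big(6\eta_3+36F_v+\tfrac{334}5\big)+(5t+6b)F_h+4t+5b+\tfrac{49}5\ell+21n.
\end{aligned}}\tag{4.3}
$$

## 5. Renormalization Group and Other Checks

**Scale independence.** In the MSSM [14],

$$
\frac{d\ln(y_b/y_\tau)}{d\ln\mu}=\kappa\big(y_t^2+3y_b^2-3y_\tau^2-\tfrac{16}3g_3^2+\tfrac43g_1^2\big)+\kappa^2\beta_2 .
$$

At unified couplings $\beta_2=-5t^2-2tb+\frac45a(t+b)-4a^2$. Consistency with (3.9) requires

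$$
\begin{aligned}
&2\frac{\partial\delta_2}{\partial\ln\mu^2}-4a\big[3a(F_v+1)+\gamma_\Sigma\big]-t\big[(2\gamma_{10}+\gamma_H)F_h+\gamma_H+\gamma_{\bar H}\big]\\
&\qquad=\beta_2-t(z_Q+z_U+z_H)+6b\,\delta_1+a^2\big(\tfrac43\eta_1-\tfrac{16}3\eta_3\big).
\end{aligned}
$$

Using (3.10), both sides equal

$$
a^2\big(8F_v-\tfrac{24}5F_h-16F_s-\tfrac{84}5\big)+at\big(\tfrac45-7F_v\big)+ab\big(\tfrac45+12F_v\big)+t^2(3F_h-5)-2tb-tz_H .
$$

**Successive decoupling.** For $h\ll v$ the triplets can be integrated out separately. Their contribution to $2\delta_1$ is $-(3t_{UE}-2t_{QQ}+2b_{QL}-2b_{UD})F_h$, where the subscripts label the triplet couplings. The vector threshold multiplies each squared coupling by $1-2\kappa aF_v\sum c$, with $\sum c=6,4,4,4$ respectively. This predicts the term $(20\,at+0\cdot ab)F_vF_h$ in $2\delta_2$.

In this limit the double logarithms are $\omega(\rho)/\rho\to\frac12\ln^2\rho$ and ${\rm Li}_2(1-1/\rho)\to-\frac12\ln^2\rho$. Equation (3.10) then gives $12+6+2=20$ for $at$ and $2-2=0$ for $ab$.

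**Extended supersymmetry.** Remove the three families and set $\lambda_1=M_1=0$ and $\ell=a$. The theory then has $N=2$ supersymmetry, so $Z_H$ must equal one. Here $\pi_H=\Pi_{H_3}=\Pi_V+\Pi_G=0$. The fields $\Sigma_{3,1}$ are light, so their rotation terms are absent and the braces in (3.7) become $\pi_{\Sigma_3}$ and $\pi_{\Sigma_1}$. What remains is

$$
Z_H^{(2)}=a^2S(v,v)\big(\tfrac{72}{25}+9-9-\tfrac{72}{25}\big)=0 .
$$

**The constant in the gauge threshold.** Take a U(1) theory with $W=(m+yS)\phi_+\phi_-$, where $S$ is a massless singlet. Equation (4.2) predicts a Yukawa contribution $2\kappa^2y^2$ to the low energy $1/g^2$.

We test this in components. A D-term background splits the squared scalar masses to $x_\pm=m^2\pm\xi$, and the potential contains $-\xi^2/2g^2$. With $J(x)=xF_x$, the $\xi$-dependent two loop Yukawa terms are [15]

$$
\kappa^2y^2\Big\{J(x_+)J(x_-)-\sum_\pm\big[m^2I(x_\pm,x_\pm,0)+J(m^2)J(x_\pm)+(x_\pm-m^2)I(0,m^2,x_\pm)\big]\Big\}.
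$$

With $F=F_{m^2}$, the coefficient of $\xi^2$ in the braces is $[F-(F+1)^2]+2F-F+F^2=-1$. This reproduces the prediction without using holomorphy.

## 6. Consequences for Unification

At $\mu^2=v=h=s$ we have $F_v=F_h=F_s=-1$, $\omega(1)=2\zeta_2$ and $p_1(1)=-\zeta_2$. The other constants are

$$
p_2(1)=p_3(1)=-1.1720,\qquad p_2(\tfrac1{25})=1.5511,\qquad p_3(\tfrac1{25})=-1.6201 .
$$

Equation (3.10) then reduces to (1.1), which is evaluated in Table 2.

| $\bar y_t$ | one loop (%) | two loop (%) |
|---|---|---|
| 0.5 | $-0.570$ | $+0.019$ |
| 1.0 | $-0.333$ | $-0.017$ |
| 1.5 | $+0.063$ | $-0.206$ |
| 2.0 | $+0.617$ | $-0.742$ |

*Table 2. Contributions to $\ln(y_b/y_\tau)$ for degenerate masses, $g^2/4\pi=1/24.5$ and negligible $\bar y_b$.*

For $\bar y_t\le1$ the new term is a few percent of the one loop threshold. Reference [1] quotes perturbativity bounds of 1.5 to 2.1 on $\bar y_t$. In that range the two loop term reverses the sign of the correction. At $\bar y_t=2$ the $\bar y_t^4$ term is about two thirds of the $\bar y_t^2$ term, so the expansion converges poorly there.

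The combination of gauge couplings that determines the colored Higgs mass becomes

$$
\begin{aligned}
\frac5{12\kappa}\Big(\frac3{g_2^2}-\frac1{g_1^2}-\frac2{g_3^2}\Big)=\ln\frac h{\mu^2}+\kappa\Big\{&a\Big[16\ln\frac v{\mu^2}+5\ln\frac h{\mu^2}+5\ln\frac s{\mu^2}+\frac{44}5\Big]\\
&+t(F_h-1)-2b-2z_H\Big\}.
\end{aligned}\tag{6.1}
$$

Both sides have the derivative $-1+\kappa(2t+4b-\frac{148}5a)$ with respect to $\ln\mu^2$. At this order the combination depends on $M_V$ and $M_\Sigma$ as well as on $M_{H_3}$.

For degenerate masses the braces equal $3.27g^2-2\bar y_t^2-2\bar y_b^2$. With the inputs of the first row of Table 2, this lowers the inferred running mass $M_{H_3}$ by 0.4%. For such a spectrum, two loop GUT thresholds cannot appreciably relax the proton decay constraint.

## 7. Conclusions

Equations (3.6)-(3.8) and (4.2)-(4.3) extend the GUT scale matching of the gauge and third generation Yukawa couplings of minimal SUSY-SU(5) from one loop to two, for arbitrary superheavy masses. Equation (3.10) gives the correction to bottom-tau unification. The new terms are small for moderate couplings and a nearly degenerate spectrum. For $\bar y_t\gtrsim1.5$ they exceed the one loop correction to $y_b/y_\tau$ at the degenerate point. Three loop running of all six couplings can now be matched to the unified theory at the appropriate order.

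## Appendix A: Mass Shifts and Rotations

We set $|\phi|=1$. The light eigenvalues are those of the tree level MSSM. Each light Yukawa channel gives its weight to both fields in the channel. The light vectors of group $i$ receive a total $2aC_i(\phi)$, and their Goldstone fields, which lie in the multiplet of $\phi$, receive the same.

**Matter background.** The Goldstone direction $T^A(\langle\Sigma\rangle+\phi)$ gives $\theta_G=\sqrt{2a/v}\,T^A\phi$. The summed shifts of $G$ and of $V$ each equal $v\sum|\theta_G|^2=2ac_\phi$.

For a triplet $r$ with Dirac partner $\bar r$, the mass term is $\bar r\,[M_{H_3}r+Y(\phi,\psi,\bar r)\psi]$. Hence $(\theta_r)_\psi=Y(\phi,\psi,\bar r)^*/M_{H_3}$. In each channel both $r$ and $\bar r$ shift by $h\sum|\theta_r|^2=w_{\phi\psi}$.

Only unbroken generators contribute to $R_g$, for both matter and Higgs backgrounds. Since $\theta_r$ transforms as $\phi$ or its conjugate, $2T_r\cdot T_\psi=C_r+C_\psi-C_\phi$. Therefore

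$$
R_g=-a\sum_r|\theta_r|^2(C_r+C_\psi-C_\phi)\,{\cal D}_{rr}(0).\tag{A.1}
$$

Here $C_G=\frac52$, $C_{H_3}=\frac75$, $C_{H_u}=\frac9{10}$, $C_{\Sigma_3}=2$ and $C_{\Sigma_1}=0$. When $\psi$ is light, ${\cal D}_{rr}(0)=2\zeta_2x_r$.

The first term of $R_Y$ needs one triplet, one Goldstone field and a doublet $k$. Then ${\cal D}=v\,\omega(\rho)$. Gauge invariance gives $Y(r,T^A\langle\Sigma\rangle,k)=-M_{H_3}(T^Ak)_{\bar r}$, so this term is $-4a\,\omega(\rho)\,{\rm Re}\sum A_1A_3^*$, where

$$
A_1=Y(T^A\phi,\psi,k),\qquad A_2=Y(\phi,T^A\psi,k),\qquad A_3=Y(\phi,\psi,T^Ak).
$$

Because $A_1+A_2+A_3=0$, we have $-2\,{\rm Re}\,A_1A_3^*=|A_1|^2+|A_3|^2-|A_2|^2$. The contribution is

$$
2aN_\phi\,\omega(\rho),\qquad N=c\circ d+w-d\circ c .\tag{A.2}
$$

The second term of $R_Y$ needs two triplets. It equals $2\zeta_2\sum{\cal B}_{rr'k}{\cal B}^*_{r'rk}$, with ${\cal B}_{rr'k}=\sum_\psi Y(\phi,\psi,\bar r)^*Y(\psi,r',k)$. Up to signs that cancel, the couplings are

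$$
\bar y_t\big(\tfrac12\epsilon\epsilon\,QQH_3+UEH_3\big)+\bar y_b\big(\epsilon\,QL\bar H_3+\epsilon\,UD\bar H_3\big).
$$

There are two cases.

1. If $r$ and $r'$ are of the same type, ${\cal B}$ contains one color $\epsilon$ and is antisymmetric in them. The sum is $-\sum|{\cal B}|^2=-(2,0,6,2,6)\,tb$ for $(Q,U,E,D,L)$.
2. Opposite types occur only for $Q$ and $U$. Let $\alpha$ and $\sigma$ be the colors of $\phi$ and $k$. The two orderings have color structures $\delta_{\alpha\delta}\delta_{\gamma\sigma}$ and $\delta_{\alpha\sigma}\delta_{\gamma\delta}-\delta_{\alpha\delta}\delta_{\gamma\sigma}$, one multiplied by $t$ and the other by $b$. They contribute $2(1-3)tb=-4tb$.

The total is

$$
-2\zeta_2\nu_\phi\,tb,\qquad\nu=(6,4,6,2,6).\tag{A.3}
$$

**Higgs background.** For $\phi=H_u$, the field $G$ rotates into $H_3$ with $\sum|\theta_G|^2=3/u$. The summed shifts are $3a$ for each of $G$ and $V$, and $3\ell$ for each of $H_3$ and $\bar H_3$.

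Let $\tau_r$ be orthonormal Hermitian matrices spanning $\Sigma_3$ and $\Sigma_1$. On doublets they act as the Pauli matrices divided by $\sqrt2$, and as $-3/\sqrt{30}$. The Majorana masses are $M_r=-5\lambda_1\sigma$ and $-\lambda_1\sigma$. These fields rotate into $H_d$ with $\theta_r=\lambda_2\phi^\dagger\tau_r/M_r$ and shift by $2x_r|\theta_r|^2$. The weights $x_r\sum|\theta_r|^2$ are $\frac32\ell$ and $\frac3{10}\ell$.

The second term of $R_Y$ has $k=H_u$ and equals $\ell^2\sum\phi^\dagger\tau_r\tau_{r'}\tau_r\tau_{r'}\phi\;{\cal D}_{rr'}(0)/M_rM_{r'}$. The group factors are $-\frac34$ for two $\Sigma_3$ lines, $\frac9{100}$ for two $\Sigma_1$ lines, and $\frac9{10}$ for the two mixed orderings together. This gives

$$
\ell^2\big[\tfrac92\omega(\tfrac1{25})-\tfrac{33}{25}\zeta_2\big].\tag{A.4}
$$

The first term pairs $\Sigma_r$ with $G$, and $k$ is the conjugate Goldstone field. In matrix units, with color index $\alpha$ and weak indices $i,j$, take $e_G=-E_{\alpha j}$, $\theta_G=E_{\alpha j}\phi/5\sigma$ and $k=E_{i\alpha}$. Then $Y(\tau_r,e_G,k)$ is $-\lambda_1(\tau_r)_{ji}$ for $\Sigma_3$ and $\lambda_1\delta_{ij}/\sqrt{30}$ for $\Sigma_1$. Also $Y(\theta_r,\theta_G,k)=\ell\,\phi^\dagger\tau_rE_{ij}\phi/(5\sigma M_r)$. Summing over indices and both orderings gives

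$$
\frac\ell u\big[9\,\Xi(s)+3\,\Xi(s_0)\big].\tag{A.5}
$$

## Appendix B: Function Definitions

Let $l_x=\ln(x/\mu^2)$. We use

$$
F_x=l_x-1,\qquad q_x=-\tfrac12F_x^2+F_x-1,\qquad F_1(x,y)=\frac{xF_x-yF_y}{x-y}.
$$

The sunset integral with subdivergences subtracted is symmetric in its arguments. For $x,y\le z$ it is [15,16]

$$
\begin{aligned}
I(x,y,z)={}&\sum_{\rm cyclic}\big[\tfrac12(x-y-z)l_yl_z+2xl_x-\tfrac52x\big]\\
&-R\big[\ln k_+\ln k_--\tfrac12\ln\tfrac xz\ln\tfrac yz-{\rm Li}_2(k_+)-{\rm Li}_2(k_-)+\zeta_2\big],
\end{aligned}\tag{B.1}
$$

with $R^2=x^2+y^2+z^2-2xy-2yz-2zx$ and $k_\pm=[z\pm(x-y)-R]/2z$. Writing $r=y/x$, the special cases are

$$
\begin{aligned}
I(x,0,y)&=(y-x){\rm Li}_2(1-r)+xq_x+y\big(\tfrac12l_x^2-l_xl_y+2l_y-\tfrac52\big),\\
I(x,x,y)&=2xq_x+y\big(\tfrac12l_x^2-l_xl_y+2l_y-\tfrac52\big)+\big(2x-\tfrac12y\big)\Phi(r),
\end{aligned}\tag{B.2}
$$

where

$$
\Phi(r)=r\int_0^1d\beta\,\frac{\ln[r\beta(1-\beta)]}{r\beta(1-\beta)-1},\qquad(4-r)\Phi'=\frac{2\Phi}r-2\ln r .
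$$

In particular $\Phi(1)=4\,{\rm Cl}_2(\pi/3)/\sqrt3$. Define

$$
\omega(r)=(r-1){\rm Li}_2(1-r)+\tfrac r2\ln^2r+(1+r)\zeta_2,\qquad e(r)=\big(2-\tfrac r2\big)\Phi(r)+(1-r){\rm Li}_2(1-r).
$$

The first satisfies $\omega(r)=r\,\omega(1/r)$. With $\partial_1$ acting on the first argument only, (B.2) implies

$$
\begin{aligned}
\partial_1I(x,0,y)&=-\tfrac12F_x^2-{\rm Li}_2(1-r),&\frac{I(x,0,y)-I(0,0,y)}x&=q_x+\omega(r)-\zeta_2,\\
\partial_1I(x,x,y)&=-\tfrac12F_x^2+\tfrac12\Phi(r),&\frac{I(x,x,y)-I(0,x,y)}x&=q_x+e(r).
\end{aligned}\tag{B.3}
$$

The combinations used in the text are

$$
\begin{gathered}
p_1(r)=(1-r){\rm Li}_2(1-r)-r[\omega(r)-\zeta_2],\\
p_2(r)=\big(\tfrac r2-1\big)\Phi(r)+(1-r)e(r),\qquad p_3(r)=\Phi(r)-e(r).
\end{gathered}
$$

Finally, the coefficient in the small mass expansion (2.5) is [17]

$$
S(x,y)=-\frac{(x+y)I(0,x,y)+2xyF_xF_y-2x^2F_x-2y^2F_y+(x+y)^2}{(x-y)^2}.
$$

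Its limits are $S(x,0)=\frac12F_x^2+F_x+\zeta_2$ and $S(x,x)=\frac12F_x^2+2F_x+3$. It obeys $\partial S/\partial\ln\mu^2=-F_1-1$.
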